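\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,fullpage,cite}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\clK}{clKdim}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\injdim}{injdim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A short proof of the structure theorem for Yang--Baxter algebras]{A short proof of the structure theorem for the algebra of a finite non-degenerate solution of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
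\subjclass[2020]{Primary: 16T25; Secondary: 16R20, 16S36, 16S37}
\keywords{Yang--Baxter equation, structure monoid, socle, Noetherian PI-algebra}

\begin{document}

\begin{abstract}
Let $M$ be the structure monoid of a finite bijective left non-degenerate solution $(X,r)$ of the Yang--Baxter equation. Jespers, Kubat and Van Antwerpen proved that $K[M]$ is a module-finite normal extension of a commutative affine subalgebra, and that its classical Krull and Gelfand--Kirillov dimensions equal the rank of $M$ and are at most $|X|$. They also showed that $r$ is involutive exactly when this bound is attained, and exactly when $M$ is cancellative.

We give a short proof of these results. Its main step takes one line: each generator of the derived monoid permutes the finite group generated by the maps $\lambda_x$. Symmetric polynomials then show that $K[M]$ is finite over its centre, so that neither representability of PI-algebras nor the theory of linear semigroups is needed.
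\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a non-empty set and let $r(x,y)=(\lambda_x(y),\rho_y(x))$ be a map from $X\times X$ to itself. Following Drinfeld \cite{Dr}, the pair $(X,r)$ is called a set-theoretic solution of the Yang--Baxter equation, or just a solution, if
\[r_1r_2r_1=r_2r_1r_2,\qquad\text{where }r_1=r\times{\id}\text{ and }r_2={\id}\times r.\]
It is left non-degenerate if every $\lambda_x$ is a permutation of $X$, bijective if $r$ is a bijection, and involutive if $r^2=\id$. The relations $xy=\lambda_x(y)\rho_y(x)$ on the generating set $X$ define the structure monoid $M=M(X,r)$. Its algebra $K[M]$ over a field $K$ is the structure algebra.

For finite involutive non-degenerate solutions, Gateva-Ivanova and Van den Bergh \cite{GVdB} proved that $K[M]$ is a Noetherian PI-domain of finite global dimension. Jespers, Kubat and Van Antwerpen \cite{JKV,JKV2} removed the involutivity assumption. Their main theorem \cite[Theorem 4.5]{JKV} says that $M$ is covered by finitely many cosets of a finitely generated commutative normal submonoid, and it determines the ring-theoretic consequences. From it they deduced a list of characterizations of involutive solutions \cite[Theorem 4.6]{JKV}, which settled a conjecture of Gateva-Ivanova \cite{Ga} on cancellativity of $M$. These two theorems are our subject.

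The central point is to find $d\ge1$ such that the $d$-th power of each generator, formed in the derived monoid $A=A(X,r)$, lies in the socle of $M$. For involutive solutions this is the existence of Dehornoy's class \cite{De}, which Feingesicht \cite{Fe} obtained by a pigeonhole argument in the structure group. In general $M$ does not embed in a group, and the proofs for monoids that we know go through the diagonal map $\tau(x)=\lambda_x^{-1}(x)$. In \cite{JKV,JKV2} one factors powers of a generator along its $\tau$-orbit, treats the periodic part of the orbit, and returns to the generator by means of an invariance property of the socle. Colazzo, Jespers, Kubat and Van Antwerpen \cite[Section 3]{CJKV} use the same periodicity in their study of the larger class of all finite left non-degenerate solutions. Alternatively, as in \cite[Corollary 5.4]{CJVV}, one can start from the bijectivity of $\tau$, a separate theorem of Castelli, Catino and Stefanelli \cite{CCS}. The dimension formula in \cite{JKV} then rests on Anan'in's representability theorem \cite{An} and on results about linear semigroups from \cite{Ok}.

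We use none of these tools. Right multiplication by a generator $x$ of $A$ induces a map of the finite group $\G=\langle\lambda_y\mid y\in X\rangle$ to itself. This map is onto because $Ax=xA$, so it has finite order, and this gives $d$. We have not found this argument in the literature. For involutive solutions the map in question is addition of $\lambda_x$ in the brace $\G$ (cf.\ \cite{Ru}), but we do not need any such structure on $\G$. The bijectivity of $\tau$ becomes a consequence.

In Section~\ref{sec:1} we identify $M$ with $A$ as a set, which is needed even to state the main theorem. This construction is due to Soloviev \cite{So}, Lu, Yan and Zhu \cite{LYZ}, and Lebed and Vendramin \cite{LV}, and we include a direct verification. Section~\ref{sec:2} contains the argument just described and the main theorem. The submonoid we use is the one from \cite{JKV}, as is the relation that detects involutive solutions. The classical device of passing to symmetric polynomials in its generators reduces all statements about dimension to commutative algebra.

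In Section~\ref{sec:3} we characterize involutive solutions. Apart from textbook ring theory, the proofs quote only a theorem of Stafford and Zhang \cite{SZ}. It is also used in \cite{JKV}, and we need it only for the four homological conditions. One of these conditions has to be stated as in \cite{CJKV}, since Example~\ref{ex} shows that the version in \cite{JKV} is false.

\section{Preliminaries}\label{sec:1}

Throughout, $(X,r)$ is a bijective left non-degenerate solution on a set of finite cardinality $n$, and $K$ is a field. We regard $X^k$ as the set of words of length $k$, and we let $\Sym(X)$ act on words letter by letter. For a word $u=x_1\dotsm x_k$ put $\lambda_u=\lambda_{x_1}\dotsm\lambda_{x_k}\in\G$ and
\[J(u)=x_1\,\lambda_{x_1}(x_2)\,\lambda_{x_1x_2}(x_3)\dotsm\lambda_{x_1\dotsm x_{k-1}}(x_k).\]
The letters of $u$ can be recovered from $J(u)$ one after another, so $J$ permutes each $X^k$. Also
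\begin{equation}\label{eq:J}
J(uv)=J(u)\,\lambda_u(J(v))
\end{equation}
for all words $u,v$. The permutation $s=JrJ^{-1}$ of $X^2$ is given by
\[s(xy)=y\,\sigma_y(x),\qquad\text{where }\sigma_y(x)=\lambda_y(\rho_{\lambda_x^{-1}(y)}(x)).\]
Hence every $\sigma_y$ is a permutation of $X$. The first letter of $s^2(xy)$ is $\sigma_y(x)$, and therefore
\begin{equation}\label{eq:inv}
r^2=\id\iff\sigma_y=\id\text{ for all }y\in X.
\end{equation}
The derived monoid is
\[A=A(X,r)=\langle X\mid xy=y\,\sigma_y(x)\text{ for all }x,y\in X\rangle.\]
From now on, juxtaposition and powers refer to $A$ or to words, and the product of $M$ is written $\circ$.

\begin{prop}\label{prop}
The group $\G$ acts on $A$ by automorphisms, and $J$ induces a bijection $M\to A$. If $M$ and $A$ are identified by this bijection, then there is a surjective map $\phi\colon A\to\G$ such that $\phi(1)=\id$, $\phi(x)=\lambda_x$ for $x\in X$, and
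\begin{equation}\label{eq:circ}
a\circ b=a\,\phi(a)(b),\qquad\phi(a\circ b)=\phi(a)\phi(b)\qquad\text{for all }a,b\in A.
\end{equation}
\end{prop}

\begin{proof}
Let $L_x(yz)=\lambda_x(y)\,\lambda_{\rho_y(x)}(z)$ be the word formed by the first two letters of $r_2r_1(xyz)$. Comparing the first letter, and then the first two letters, on the two sides of $r_1r_2r_1=r_2r_1r_2$, we get
\[\lambda_{r(p)}=\lambda_p\quad\text{for }p\in X^2,\qquad rL_x=L_xr\quad\text{for }x\in X.\]
The first identity gives $JL_x(yz)=\lambda_x(y)\,\lambda_x\lambda_y(z)=\lambda_xJ(yz)$. By the second, $\lambda_x=JL_xJ^{-1}$ commutes with $s=JrJ^{-1}$ on $X^2$. So $\G$ preserves the defining relations of $A$ and acts on $A$.

Let $u,v$ be words, let $p\in X^2$, and put $q=\lambda_u(J(p))$. By \eqref{eq:J} and the previous paragraph,
\[J(upv)=J(u)\,q\,\lambda_{up}(J(v)),\qquad J(u\,r(p)\,v)=J(u)\,s(q)\,\lambda_{up}(J(v)).\]
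Thus $J$ turns an application of $r$ at any position into an application of $s$ at the same position, and so it induces a bijection $M\to A$. Since $\lambda_{r(p)}=\lambda_p$, the rule $u\mapsto\lambda_u$ defines a homomorphism $\phi\colon M\to\G$. It is onto because $\G$ is finite. Finally, \eqref{eq:J} becomes the first formula in \eqref{eq:circ}.
\end{proof}

In other words, $a\mapsto(a,\phi(a))$ embeds $M$ in $A\rtimes\G$. The socle of $M$ is the submonoid
\[\Soc(M)=\{a: a\text{ is central in }A\text{ and }\phi(a)=\id\}.\]
The rank $\rk N$ of a monoid $N$ is the supremum of the ranks of its free abelian submonoids. We write $\clK$ and $\GK$ for the classical Krull and Gelfand--Kirillov dimensions, and we use the following standard fact \cite[1.1.3, 8.2.9, 8.2.14, 13.1.13 and 13.8.14]{MR}.
\begin{itemize}
\item[(F)] If a $K$-algebra $R$ is a finite module over a central affine subalgebra $C$, then $R$ is a left and right Noetherian PI-algebra and $\clK R=\GK R=\clK C$.
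\end{itemize}

\section{The monoid $M(X,r)$ and its algebra}\label{sec:2}

\begin{lem}\label{lem:key}
There exists $d\ge1$ such that $x^d\in\Soc(M)$ for all $x\in X$.
\end{lem}

\begin{proof}
For $x\in X$ define $\pi_x\colon\G\to\G$ by $\pi_x(g)=g\lambda_{g^{-1}(x)}$. As $ax=a\circ\phi(a)^{-1}(x)$, we have $\phi(ax)=\pi_x(\phi(a))$ for all $a\in A$. Moreover $Ax=xA=x\circ M$, since $\sigma_x$ and $\lambda_x$ are bijective. Hence
\[\pi_x(\G)=\phi(Ax)=\phi(x\circ M)=\lambda_x\G=\G,\]
and $\pi_x$ is a permutation of the finite set $\G$. Let $d$ be a common multiple of the orders of all the permutations $\pi_x$ and $\sigma_x$. Then $\phi(x^d)=\pi_x^d(\id)=\id$, and $yx^d=x^d\sigma_x^d(y)=x^dy$ for all $y\in X$.
\end{proof}

We fix such a $d$, put $t_x=x^d$, and let $T$ be the submonoid of $A$ generated by the elements $t_x$.

\begin{thm}\label{thm:main}
Let $(X,r)$ be a bijective left non-degenerate solution with $|X|=n<\infty$.
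\begin{enumerate}
\item $T$ is a finitely generated commutative submonoid of $\Soc(M)$, and $a\circ T=T\circ a$ for all $a\in M$. There is a finite set $F$ such that $M=\bigcup_{f\in F}T\circ f$. Thus $K[M]$ is a module-finite normal extension of the commutative affine algebra $K[T]$, with normalizing generators $f\in F$.
\item $K[M]$ and $K[A]$ are finite modules over a central affine subalgebra. In particular, they are Noetherian PI-algebras.
\item $\clK K[M]=\GK K[M]=\rk M=\clK K[A]=\GK K[A]=\rk A\le n$.
\item The common value in \textup{(3)} is $n$ if and only if $(X,r)$ is involutive.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma~\ref{lem:key} and \eqref{eq:circ}, for all $a\in M$ and $x\in X$,
\begin{equation}\label{eq:t}
t_x\circ a=t_xa,\qquad a\circ t_x=a\,t_{\phi(a)(x)}=t_{\phi(a)(x)}\circ a.
\end{equation}
So the two products agree on $T$, which is a commutative submonoid of $\Soc(M)$, and $a\circ T=T\circ a$.

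Let $F$ be the set of elements of length at most $n(d-1)$. A longer word contains some letter $x$ at least $d$ times. The relations $yx=x\sigma_x(y)$ move an occurrence of $x$ to the left and change only the letters that it passes. Moving the first $d$ occurrences to the front in turn, we write the word as $t_xb$ with $b$ shorter. By induction on length, $A=TF$, and so $M=T\circ F$.

(2) Let $C\subseteq K[T]$ be the subalgebra generated by the coefficients of the polynomial $\prod_{x\in X}(\xi-t_x)$. These coefficients are symmetric in the $t_x$, so $C$ is central in $K[M]$ by \eqref{eq:t}. It is also central in $K[A]$. Each $t_x$ is a root of this monic polynomial, so $K[T]$ is a finite $C$-module. Since $M=T\circ F$ and $A=TF$, the same holds for $K[M]$ and $K[A]$. Now apply (F).

(3) By (F), both dimensions of each of $K[T]$, $K[M]$ and $K[A]$ equal $k=\clK C$. Choose a prime ideal $P$ of $K[T]$ such that $K[T]/P$ has dimension $k$, that is, transcendence degree $k$. Some $k$ of the generators $t_x$ are algebraically independent modulo $P$, and hence in $K[T]$. So $k\le n$, and both $M$ and $A$ contain a free abelian monoid of rank $k$. Neither contains one of larger rank, as it would span a polynomial subalgebra of Gelfand--Kirillov dimension greater than $k$.

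(4) If $r$ is involutive, then $A$ is free abelian on $X$ by \eqref{eq:inv}, so $k=n$. For the converse, note that for any solution the centrality of $t_y$ and the defining relations of $A$ give
\begin{equation}\label{eq:rel}
x\,t_y=t_y\,x=x\,t_{\sigma_x(y)}\qquad\text{for all }x,y\in X.
\end{equation}
Hence $t_xt_y=t_xt_{\sigma_x(y)}$. If $k=n$, then the family $(t_x)_{x\in X}$ is algebraically independent, as shown in (3). This forces $\sigma_x(y)=y$ for all $x,y$, and $r$ is involutive by \eqref{eq:inv}.
\end{proof}

\begin{rem}
The formula for $\pi_x$ gives $\tau^j(x)=\phi(x^j)^{-1}(x)$ by induction on $j$. So Lemma~\ref{lem:key} yields $\tau^d=\id$, and in particular the bijectivity of $\tau$ proved in \cite{CCS}.
\end{rem}

\section{Involutive solutions}\label{sec:3}

Word length makes $K[M]$ a connected graded algebra. Recall that the global dimension of a connected graded Noetherian algebra $R$ is the projective dimension of the trivial module $K$. If it is finite, then every finitely generated graded $R$-module has a finite resolution by free modules of finite rank \cite[Section 2]{ATV}.

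The next lemma is due to Gateva-Ivanova and Van den Bergh \cite{GVdB}. We prove it directly, with a Koszul resolution (cf.\ \cite{TVdB}) and a rank count of the kind used by Walker \cite{Wa}.

\begin{lem}\label{lem:dom}
If $(X,r)$ is involutive, then $R=K[M]$ is a domain of finite global dimension.
\end{lem}

\begin{proof}
By \eqref{eq:inv}, $K[A]$ is the polynomial algebra on $X$. Let $V$ be the span of $X$. The Koszul resolution
\[0\to K[A]\otimes\Lambda^nV\to\dotsb\to K[A]\otimes V\to K[A]\to K\to0\]
is $K[A]$-linear and $\G$-equivariant. It is therefore an exact sequence of $R$-modules through $M\subseteq A\rtimes\G$. An element $a\in M$ maps $1\otimes\Lambda^iV$ bijectively onto $a\otimes\Lambda^iV$, so each $K[A]\otimes\Lambda^iV$ is a free $R$-module. Hence $R$ has global dimension at most $n$.

As a left module over the domain $K[T]$, the algebra $R$ coincides with $K[A]$, which is free of rank $d^n$. By taking finite free resolutions we see that the $K[T]$-rank of every finitely generated graded left $R$-module is a multiple of $d^n$. Let $0\ne\alpha\in R$ be homogeneous. Then $R\alpha$ is non-zero and torsion-free over $K[T]$, so its rank is at least $d^n$. The kernel of $R\to R\alpha$ is thus torsion-free of rank $0$, that is, zero. Comparing terms of highest degree, we conclude that $R$ is a domain.
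\end{proof}

For conditions (8)--(11) below we quote the theorem of Stafford and Zhang \cite{SZ}. Here $\injdim$ denotes injective dimension. Recall that Auslander-regular means Auslander--Gorenstein of finite global dimension.
\begin{itemize}
\item[(SZ)] Let $R$ be a connected graded Noetherian PI-algebra. If $\injdim R$ is finite, then $R$ is Auslander--Gorenstein and $\injdim R=\GK R$. If $R$ has finite global dimension, then $R$ is a domain.
\end{itemize}

\begin{thm}\label{thm:inv}
For a bijective left non-degenerate solution $(X,r)$ with $|X|=n<\infty$, each of the following statements implies all the others:
\begin{enumerate}
\item $r^2=\id$;
\item $M$ is cancellative;
\item $\rk M=n$;
\item $K[M]$ is prime;
\item $K[M]$ is a domain;
\item $\clK K[M]=n$;
\item $\GK K[M]=n$;
\item $\injdim K[M]=n$;
\item the global dimension of $K[M]$ is finite;
\item $K[M]$ is Auslander--Gorenstein of injective dimension $n$;
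\item $K[M]$ is Auslander-regular.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (1), (3), (6) and (7) are equivalent by Theorem~\ref{thm:main}. By Lemma~\ref{lem:dom}, (1) implies (5), and (5) clearly implies (2) and (4).

Suppose that (2) or (4) holds. The element $z=\prod_{x\in X}t_x$ is central in $M$ by \eqref{eq:t}. It can be cancelled in $M$ in either case, since a non-zero central element of a prime ring is regular. As $z\circ a=za$ for all $a$, and $z\in Ax$ for all $x\in X$, every generator can be cancelled on the left in $A$. From $yy=y\sigma_y(y)$ we get $\sigma_y(y)=y$. So the permutation $s$ fixes $yy$, no defining relation of $A$ changes the word $y^d$, and the elements $t_y$ are pairwise distinct. Cancelling $x$ in \eqref{eq:rel} now gives $\sigma_x(y)=y$ for all $x,y$. This proves (1), so (1)--(7) are equivalent.

If these conditions hold, then Lemma~\ref{lem:dom} gives (9), and (SZ) gives (8), (10) and (11). Conversely, $(11)\Rightarrow(9)$ and $(10)\Rightarrow(8)$ are trivial, while $(9)\Rightarrow(5)$ and $(8)\Rightarrow(7)$ follow from (SZ).
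\end{proof}

In \cite[Theorem 4.6]{JKV}, condition (10) appears without the requirement on the injective dimension, which is present in \cite{CJKV}. That requirement cannot be dropped.

\begin{ex}\label{ex}
Let $X=\mathbb{Z}/3\mathbb{Z}$ and $r(x,y)=(y,2y-x)$. This solution is bijective and non-degenerate, but not involutive. Writing $a,b,c$ for the three generators, we have
\[K[M]=K\langle a,b,c\mid ab=bc=ca,\ ba=ac=cb\rangle.\]
This is the quadratic dual $\mathcal{E}_3^!$ of the Fomin--Kirillov algebra, with $(a,b,c)=(y_{1,2},y_{2,3},-y_{1,3})$ in the notation of Walton and Zhang. For $K=\mathbb{C}$ they prove that $\mathcal{E}_3^!$ is Auslander--Gorenstein \cite[Corollary 0.8]{WZ}.
\end{ex}

\end{document}
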